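\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\ddbar{\partial\bar\partial}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HL{{\mathcal H}_L}
\def\Vol{{\rm Vol}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[]{Spectral measures of geodesics in the space of K\"ahler
metrics, by the maximum principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two positively curved metrics on a line bundle $L$ give two
$L^2$-norms on $H^0(X,kL)$. A theorem of Berndtsson says that the
spectral measure of the geodesic between these norms converges to the
distribution of minus the velocity of the Monge--Amp\`ere geodesic
between the metrics. We give a short proof that uses no curvature of
direct image bundles, no Toeplitz operators and no $L^2$-estimates for
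$\bar\partial$. The only estimate needed for Bergman kernels is the
upper bound that comes from the mean value inequality. The same
argument shows that the distribution of the velocity is constant along
the geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $L$ is an ample line bundle on a compact
connected complex manifold $X$ of dimension $n$, and $\HL$ is the set
of smooth metrics $\phi$ on $L$ with $\omega^\phi:=i\ddbar\phi>0$. We
write $\omega_n=\omega^n/n!$ and $\Vol=\int_X\omega^\phi_n$. A pair
$\phi^0,\phi^1$ in $\HL$ gives rise to probability measures on $\R$ in
two ways.

The first uses the Monge--Amp\`ere geodesic $\phi^t$, $0\le t\le1$,
from $\phi^0$ to $\phi^1$. It was constructed by Chen, \cite{Chen},
and is of class $C^1$ (see section 2). With $\dot\phi^t=d\phi^t/dt$ we
put
$$
dV_t=\omega^{\phi^t}_n/\Vol,\qquad \mu_t=(-\dot\phi^t)_*(dV_t).
$$

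The second uses holomorphic sections. Fix a holomorphic line bundle
$G$ with two smooth metrics $\tau^0$ and $\tau^1$ of arbitrary
curvature, and let
$$
V_k=H^0(X,kL+G),\qquad d_k=\dim V_k,
$$
with $k$ large enough that $d_k>0$. On $V_k$ we have the two norms
\begin{equation}\label{norms}
\|u\|_t^2=\int_X|u|^2e^{-k\phi^t-\tau^t}\,dV_t,\qquad t=0,1.
\end{equation}
Choose a basis $s_j$ that is orthogonal for both, and define real
numbers $\lambda_j$ by
$$
\|s_j\|_0^2=1,\qquad \|s_j\|_1^2=e^{k\lambda_j}.
$$
In this basis the geodesic $H^t_k$ that joins the two norms in the
symmetric space of hermitian norms on $V_k$ is the diagonal matrix
with entries $e^{tk\lambda_j}$. If $A_k=(H^t_k)^{-1}\dot H^t_k$ is its
tangent vector, the normalized spectral measure of $k^{-1}A_k$ is
therefore
$$
\nu_k=d_k^{-1}\sum_j\delta_{\lambda_j}.
$$
Our purpose is to give a simple proof of the main theorem of
\cite{Bern}.

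\begin{thm}[Berndtsson]\label{main}
The measure $\mu=\mu_t$ is the same for all $t$ in $[0,1]$, and
$$
\lim_{k\to\infty}\int_\R f\,d\nu_k=\int_\R f\,d\mu
$$
for every continuous function $f$ on $\R$.
\end{thm}

When $G$ is trivial and $\tau^t=-\log\Vol$, the norms \eqref{norms}
are $Hilb_k(\phi^t)$, and this is Theorem 1.1 of \cite{Bern}. When
$G=K_X+F$ and $\tau^t=\psi+\log dV_t$, with $\psi$ a smooth metric on
$F$, it is the twisted version, Theorem 3.3 there. (We use the
numbering of the 2009 preprint.) As explained in \cite{Bern}, the
choice $f(x)=x^2$ gives the convergence of geodesic distances found by
Chen and Sun, \cite{CS}, and $f(x)=x$ gives the convergence of
Donaldson's $Z$-functional to the Aubin--Yau energy.

Berndtsson's proof compares $H^t_k$ with $L^2$-norms defined by
$\phi^t$ for $0<t<1$. This takes the positivity of direct image
bundles, \cite{BernPos}, a maximum principle for metrics on vector
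bundles, and a regularization of the geodesic. The outcome is that
$A_k$ lies between two Toeplitz operators. Their spectra are then
found from Bergman kernel asymptotics and H\"ormander's estimates, and
a separate argument gives $\mu_0=\mu_1$.

The theorem has since been extended in several directions. Darvas, Lu
and Rubinstein, \cite{DLR}, prove convergence of $L^p$-distances for
metrics of finite energy, using Berndtsson's comparison and the
Ohsawa--Takegoshi theorem. Finski, \cite{F1}, shows that $k^{-1}A_k$
is itself asymptotically a Toeplitz operator, again by comparing
$H^t_k$ with $L^2$-norms along the geodesic; see also \cite{F2} for
big line bundles. Chen and Maclean, \cite{CM}, obtain the existence of
a limit measure in great generality from the theory of Okounkov
bodies. Hisamoto, \cite{His}, proves the analogue for test
configurations from his formula for the volume of a graded linear
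series.

The proof given here uses $L^2$-norms only at the two end points, and
it never requires a holomorphic section to be constructed. Let
$I=(-\infty,\lambda]$. We shall show that, for all but countably many
$\lambda$,
\begin{equation}\label{chain}
\limsup\nu_k(I)\le\mu_0(I)\le\mu_t(I)\le\mu_1(I)\le\liminf\nu_k(I),
\end{equation}
so that all five numbers are equal. For the first inequality we
observe that a section $s_j$ with $\lambda_j\le\lambda$ is controlled
at both ends of the geodesic. By the maximum principle it is then
exponentially small where $-\dot\phi^0>\lambda$. On the rest of $X$
the mean value inequality leaves room for at most about $d_k\mu_0(I)$
orthonormal sections. The last inequality is the first one for the
reversed geodesic. The two in the middle say that two disjoint sets
have total mass at most one for a suitable normalized Monge--Amp\`ere
measure. Chen's theorem and the Bedford--Taylor definition of
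Monge--Amp\`ere measures are needed already to define $\mu_t$. Beyond
them, the only results we quote are the leading term of the
Riemann--Roch formula and Kiselman's minimum principle.

The individual steps have well known antecedents. The method of
combining a local upper bound for a Bergman kernel with exponential
decay outside a contact set and a count of total mass is due to
Berman, \cite{BermanEq}. Bergman kernels of the subspaces in a
filtration were related to Legendre transforms of geodesic rays by
Ross and Witt Nystr\"om, \cite{RWN}, and this relation is also behind
\cite{His}. Our use of the maximum principle, including the way the
curvature of $G$ is absorbed, is modelled on the easy half of the
theorems on approximation of geodesics in \cite{PS} and \cite{Bern}.
Proposition \ref{mono} is an elementary half of Darvas' partition
formula, \cite{Darvas}, for the envelopes studied by Darvas and
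Rubinstein, \cite{DR}. What seems to be new is that these one-sided
estimates, applied to the spectral subspaces of $A_k$ from both ends,
close up into the chain \eqref{chain}, so that none of their harder
converses is needed.

Section 2 contains the background and the middle inequalities of
\eqref{chain}, and section 3 contains the outer ones. Two standard
lemmas are stated in section 2 and proved, for completeness, in an
appendix.

\section{Background and preliminaries}

\subsection{Geodesics and Bergman kernels.}

We identify a metric with its local weights, and call it psh if these
are plurisubharmonic. By Bedford and Taylor, \cite{BT}, a continuous
psh metric $\theta$ on $L$ has a Monge--Amp\`ere measure
$\omega^\theta_n$. This is a positive measure, whose restriction to an
open set depends only on $i\ddbar\theta$ in that set. By Stokes'
theorem its total mass is $\Vol$.

Let $\Omega=\{\zeta\in\C;\ 0<\Re\zeta<1\}$. A curve $\theta^t$,
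$0\le t\le 1$, of metrics on $L$ defines a metric $\theta^{\Re\zeta}$
over $\bar\Omega\times X$. We call the curve a \emph{subgeodesic} if
this metric is continuous on $\bar\Omega\times X$, with values in
$[-\infty,\infty)$, and psh on $\Omega\times X$. Chen's theorem
(\cite{Chen}, with complements in \cite{Blocki}) provides a
subgeodesic $\phi^t$ with the given end points, of class $C^1$ on
$[0,1]\times X$, such that
$$
(i\ddbar\phi)^{n+1}=0\quad\text{on }\Omega\times X.
$$
This is the Monge--Amp\`ere geodesic. We shall not need Chen's bound
on its second derivatives. Since a subharmonic function of $\zeta$
that depends only on $\Re\zeta$ is convex, $\phi^t(x)$ is convex in
$t$ for each $x$.

The Monge--Amp\`ere equation will be used only through the maximum
principle.

\begin{lma}\label{max}
If $\theta^t$ is a subgeodesic with $\theta^0\le\phi^0$ and
$\theta^1\le\phi^1$, then $\theta^t\le\phi^t$ for $0\le t\le1$.
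\end{lma}

The second standard fact is the easy half of the theorem of Bouche and
Tian, \cite{Bouche}, \cite{Tian}.

\begin{lma}\label{bergman}
There is a sequence $\epsilon_k\to0$ such that, if $t$ is $0$ or $1$
and $u_j$ is an orthonormal basis of $V_k$ for $\|\cdot\|_t$, then
$$
d_k^{-1}\sum_j|u_j|^2e^{-k\phi^t-\tau^t}\le1+\epsilon_k
\quad\text{on }X.
$$
\end{lma}

\subsection{Measures along the geodesic.}

Kiselman's minimum principle, \cite{Kis}, states that if $u(\zeta,z)$
is a bounded psh function on the product of a strip
$\{p<\Re\zeta<q\}$ and a ball in $\C^n$, and $u$ is independent of
$\Im\zeta$, then $\inf_\zeta u(\zeta,z)$ is psh in the ball.

\begin{prop}\label{mono}
If $0\le p<q\le1$ and $\lambda$ is real, then
$$
\mu_p\big((-\infty,\lambda)\big)\le\mu_q\big((-\infty,\lambda]\big).
$$
\end{prop}

\begin{proof}
The continuous metric
$$
\theta=\min_{p\le t\le q}(\phi^t+t\lambda)
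$$
is psh by the minimum principle. Since $\phi^t+t\lambda$ is convex in
$t$, the open sets
$$
U=\{\dot\phi^p+\lambda>0\},\qquad W=\{\dot\phi^q+\lambda<0\}
$$
are disjoint, and $\theta=\phi^p+p\lambda$ on $U$ while
$\theta=\phi^q+q\lambda$ on $W$. Hence
\[
1=\int_X\omega^\theta_n/\Vol\ge\int_UdV_p+\int_WdV_q
=\mu_p\big((-\infty,\lambda)\big)+\mu_q\big((\lambda,\infty)\big).
\qedhere
\]
\end{proof}

\section{The limit of the spectral measures}

The following estimate is the main step.

\begin{prop}\label{count}
For every real $\lambda$,
\begin{align}
\limsup_{k\to\infty}\nu_k\big((-\infty,\lambda]\big)
&\le\mu_0\big((-\infty,\lambda]\big),\label{left}\\
\limsup_{k\to\infty}\nu_k\big([\lambda,\infty)\big)
&\le\mu_1\big([\lambda,\infty)\big).\label{right}
\end{align}
\end{prop}

\begin{proof}
Consider the function
$$
\rho_k=d_k^{-1}\sum_{\lambda_j\le\lambda}|s_j|^2e^{-k\phi^0-\tau^0}.
$$
Its integral against $dV_0$ is $\nu_k((-\infty,\lambda])$. We apply
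Lemma \ref{bergman} to the orthonormal basis $s_j$ at $t=0$ and to the
orthonormal basis $e^{-k\lambda_j/2}s_j$ at $t=1$. Since
$1\le e^{k(\lambda-\lambda_j)}$ for each term of the sum, we get
\begin{equation}\label{ends}
\rho_k\le1+\epsilon_k,\qquad
\rho_k\le(1+\epsilon_k)\,e^{k(\phi^1+\lambda-\phi^0)+\tau^1-\tau^0}.
\end{equation}

Fix $a>0$ so large that $a\phi^0-\tau^0$ is psh. (In the untwisted
case $a=0$ will do.) The functions $\phi^1-\phi^0$ and $\tau^1-\tau^0$
are bounded, so by \eqref{ends} there is a constant $C$, independent
of $k$, such that the metric
$$
\theta_k:=\phi^0+\frac1{k+a}\log(\rho_k/C)
$$
on $L$ satisfies $\theta_k\le\phi^0$ and $\theta_k\le\phi^1+\lambda$.
Unless the sum defining $\rho_k$ is empty, $\theta_k$ is psh, because
$$
(k+a)\theta_k=\log\sum_{\lambda_j\le\lambda}|s_j|^2
+(a\phi^0-\tau^0)-\log(Cd_k).
$$
Thus $\theta_k-t\lambda$ is a subgeodesic, and Lemma \ref{max} gives
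$\theta_k-t\lambda\le\phi^t$. In other words
\begin{equation}\label{decay}
\rho_k\le Ce^{(k+a)(\phi^t+t\lambda-\phi^0)},\qquad 0\le t\le1,
\end{equation}
and this holds trivially if the sum is empty.

At a point $x$ where $\dot\phi^0(x)+\lambda<0$, the quantity
$\phi^t(x)+t\lambda-\phi^0(x)$ is negative for some $t>0$, so
$\rho_k(x)\to0$ by \eqref{decay}. By dominated convergence the
integral of $\rho_k$ over the set of such points tends to zero. On the
complement we use $\rho_k\le1+\epsilon_k$, and obtain
$$
\limsup_{k\to\infty}\int_X\rho_k\,dV_0
\le\int_{\{-\dot\phi^0\le\lambda\}}dV_0.
$$
This is \eqref{left}.

Now interchange $(\phi^0,\tau^0)$ and $(\phi^1,\tau^1)$. Then
$\lambda_j$ is replaced by $-\lambda_j$ and $\phi^t$ by $\phi^{1-t}$,
so $\nu_k$ and $\mu_0$ are replaced by the reflections in the origin
of $\nu_k$ and $\mu_1$. Hence \eqref{left} for the new pair, with
$-\lambda$ in place of $\lambda$, is \eqref{right}.
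\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t$ in $[0,1]$, and let $I=(-\infty,\lambda]$, where $\lambda$ is
not an atom of $\mu_0$, $\mu_t$ or $\mu_1$. Then
$$
\limsup\nu_k(I)\le\mu_0(I)\le\mu_t(I)\le\mu_1(I)\le\liminf\nu_k(I).
$$
Here the first inequality is \eqref{left}, the next two come from
Proposition \ref{mono}, and the last follows from \eqref{right} by
taking complements. So the distribution functions of $\nu_k$ converge
to that of $\mu_t$ outside a countable set, and therefore $\nu_k$
tends weakly to $\mu_t$. As $\nu_k$ does not depend on $t$, neither
does $\mu_t$.

Finally, by \eqref{norms} the quotient $\|u\|^2_1/\|u\|^2_0$ lies
between $e^{-Mk}$ and $e^{Mk}$, with $M$ independent of $u$ and $k$.
All the $\nu_k$ are thus supported in $[-M,M]$, so the integrals of
any continuous function converge.
\end{proof}

\section{Appendix: The two standard lemmas.}

The first proof is the usual argument for the comparison principle of
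\cite{BT}. The second is the local estimate used in
\cite{BermanMorse}.

\begin{proof}[Proof of Lemma \ref{max}]
All curves of metrics define metrics on the compact manifold with
boundary $Y=(\bar\Omega/i{\mathbb Z})\times X$. For $N$ large the
smooth metric
$$
\chi^t=(1-t)\phi^0+t\phi^1-Nt(1-t)
$$
has strictly positive curvature on $Y$. For $0<\delta<1$ put
$$
v=(1-\delta)\theta+\delta\chi-\delta,\qquad w=\max(\phi,v).
$$
Then $w$ is continuous and psh, and equals $\phi$ near the boundary of
$Y$. By Stokes' theorem
$$
\int_Y(i\ddbar w)^{n+1}=\int_Y(i\ddbar\phi)^{n+1}=0.
$$
On the open set $\{v>\phi\}$ we have
$(i\ddbar w)^{n+1}\ge\delta^{n+1}(i\ddbar\chi)^{n+1}>0$, so this set
is empty. Thus $v\le\phi$, and we let $\delta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bergman}]
We drop the index $t$. Given $x$ in $X$, choose coordinates $z$
centered at $x$ and holomorphic frames of $L$ and $G$ in which
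$$
\phi=|z|^2+O(|z|^3),\qquad\tau=O(|z|),\qquad
\omega^\phi_n=(1+O(|z|))\,2^n dm,
$$
where $dm$ is Lebesgue measure. By compactness the size of the chart
and the error terms can be taken uniform in $x$. On the ball
$B_k=\{|z|<k^{-2/5}\}$ we then have $k\phi+\tau=k|z|^2+o(1)$. For $u$
in $V_k$, the mean value inequality for $|u|^2$ on spheres gives
$$
\|u\|^2\ge(1-o(1))\frac{2^n}{\Vol}\,|u(0)|^2\int_{B_k}e^{-k|z|^2}dm
=(1-o(1))\frac{(2\pi)^n}{k^n\Vol}\,|u(0)|^2,
$$
uniformly in $x$ and $u$. Since $L$ is ample and $\omega^\phi/2\pi$
represents $c_1(L)$, the asymptotic Riemann--Roch formula reads
$$
d_k=(1+o(1))\,(k/2\pi)^n\,\Vol.
$$
Hence $|u|^2e^{-k\phi-\tau}\le(1+o(1))\,d_k\|u\|^2$ at $x$. The lemma
follows, since $\sum|u_j(x)|^2$ is the maximum of $|u(x)|^2$ over all
$u$ of norm one.
\end{proof}

\end{document}
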